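\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\un}{\mathbf{1}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nil}{\sqrt[\otimes]{0}}
\newcommand{\Hz}{\textup{(H)}}
\newcommand{\Hp}{\textup{(H$^+$)}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
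\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Beyond Schur finiteness]{Universal rigid abelian tensor categories beyond Schur finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn proved that the points of the universal rigid abelian category on a Schur-finite $\Q$-linear rigid $\otimes$-category are its prime $\otimes$-ideals. Schur finiteness amounts to the vanishing of certain algebras of generic endomorphisms modulo finite rank. We show that it is enough for these algebras to be finite-dimensional and semisimple, and we prove several converses.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Barbieri-Viale and Kahn \cite{BVK} attach to every rigid additive tensor category $\sC$ a universal $\otimes$-functor $\lambda_\sC:\sC\to T(\sC)$ into a rigid abelian one. Kahn \cite{kahn} determined the points of $T(\sC)$ when $\sC$ is $\Q$-linear and Schur-finite. We extend his theorem to a class of categories whose objects need not be Schur-finite. Our conventions are these.
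\begin{itemize}
\item Every \emph{$\otimes$-category} is essentially small, $\Q$-linear, additive, symmetric monoidal and rigid. Its ring of \emph{scalars} is $Z(\sC)=\End(\un)$.
\item $\sC$ is \emph{integral} if it is nonzero and tensor products of nonzero morphisms are nonzero. $\Spec^\otimes\sC$ is the space of \emph{primes}, the $\otimes$-ideals with integral quotient. ``Nilpotent'' means $\otimes$-nilpotent, and $\nil$ is the ideal of nilpotent morphisms.
\item A \emph{realisation} of $\sC$ is a $\otimes$-functor to an abelian $\otimes$-category whose scalars form a field.
\item For $M\in\Spec Z(T(\sC))$, we write $T(\sC)_M$ for the corresponding Serre quotient of $T(\sC)$. Sending $M$ to the kernel of the realisation $\sC\to T(\sC)_M$ defines
\[\Phi_\sC:\Spec Z(T(\sC))\to\Spec^\otimes\sC.\]
\end{itemize}

We consider two properties of $\sC$.
\begin{itemize}
\item[\Hz] $\Phi_\sC$ is a homeomorphism for the constructible topology on its target, and $\Ker\lambda_\sC=\nil$.
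\item[\Hp] \Hz\ holds and, in every $T(\sC)_M$, the kernel of a morphism of $\sC$ is the image of a morphism of $\sC$.
\end{itemize}
Kahn's theorem \cite[Th.~7.10]{kahn} is that Schur-finite categories satisfy \Hz. In Coulembier's language \cite{coul2}, \Hz\ says that every integral quotient of $\sC$ has exactly one local abelian envelope. Our results are as follows.

\subsection{Calkin algebras} Fix a \emph{frame} of $\sC$: a family $(X_i)$ such that every object is a direct summand of a direct sum of tensor products of the $X_i$ and $X_i^\vee$. For a prime $\bP$, adjoin to $\sC/\bP$ infinitely many indeterminate even and odd vectors in these objects, divide by $\nil$, and invert the nonzero scalars. This gives a category $\sC_\bP$ (\S\ref{s:generic}). Its \emph{Calkin algebras} are the endomorphism algebras of finite direct sums of the $X_i$ and $X_i^\vee$, modulo the morphisms of finite rank. Its \emph{degree} is the least $d$ such that every multilinear form on these objects is a sum of products of forms in at most $d$ arguments.

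The category $\sC$ is Schur-finite exactly when all Calkin algebras of all $\sC_\bP$ are zero (Lemma \ref{l:schur}).

\subsection{The homeomorphism theorem} (Theorem \ref{t:main}) \emph{If the Calkin algebras of every $\sC_\bP$ are finite-dimensional and semisimple, then $\sC$ satisfies \Hp.} More generally, it suffices that every $\sC_\bP$ have degree at most $2$ and weakly separable Calkin algebras (Definition \ref{d:ws}). We then also determine the ring $Z(T(\sC))$ (Proposition \ref{p:centre}).

In particular (Corollary \ref{c:pres}), \emph{only the generating morphisms of $\sC$ have to be Schur-finite; its objects and its relations may be arbitrary}. One may also allow nondegenerate forms and actions of semisimple algebras among the generators.

\subsection{Converses} The hypothesis above survives \emph{polynomial extensions}, which adjoin free vectors to the objects of the frame and their duals. Theorem \ref{t:conv} and Corollary \ref{c:iff} give three characterisations.
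\begin{enumerate}
\item If the Calkin algebras are finite-dimensional, then all polynomial extensions satisfy \Hz\ if and only if these algebras are semisimple.
\item If every $\sC_\bP$ has finite degree, then all polynomial extensions satisfy \Hp\ if and only if the degrees are at most $2$ and the Calkin algebras are weakly separable.
\item With no hypothesis: $\sC$ is Schur-finite if and only if \Hz\ holds after freely adjoining any family of even or odd morphisms.
\end{enumerate}
We do not know whether (2) remains true without the finiteness of the degree, or with \Hz\ in place of \Hp.

\bigskip

Kahn deduces his theorem from the super Tannakian hulls of O'Sullivan \cite{os}. He treats the free category on one object separately \cite[Props.~8.1 and 8.4]{kahn}, using \cite{dS} and the theorem of Entova-Aizenbud, Hinich and Serganova \cite{ehs}. Property \Hz\ in both cases is an instance of Corollary \ref{c:pres}, whose proof uses none of these results. Abelian envelopes of other diagram categories are constructed in \cite{coul1,flp}. Some hypothesis is needed: a fibre of $\Phi_\sC$ may be empty \cite[\S5.8]{dS} or have two points \cite{cs}.

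Several of our tools have a known origin. Adjoining vectors in order to split off lines goes back to Deligne \cite[\S2]{dtens}. Generically split morphisms are a variant of the splitting conditions of \cite{coul1,ceop}, with denominators as in \cite[\S3]{os}. The filtration by the number of strands is classical for Brauer algebras; see also \cite{ss}. Lemma \ref{l:free} and its proof are the super form of the polynomiality criterion of Erman, Sam and Snowden \cite[\S2]{ess}.

\section{Points and generically split morphisms}

\subsection{Points} We use the following facts from \cite{kahn}, which hold for every $\sC$.
\begin{enumerate}
\item $Z(T(\sC))$ is absolutely flat, and its residue field at $M$ is $Z(T(\sC)_M)$ (Prop.~4.2, Th.~4.21).
\item A morphism of $T(\sC)$ vanishes on a clopen set of points, and is zero if it vanishes at all points (Def.~4.12, Rem.~4.20, Cor.~4.23).
\item Every realisation extends to a faithful exact $\otimes$-functor on $T(\sC)_M$ for a unique $M$ (Cor.~4.26).
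\item The constructible topology on $\Spec^\otimes\sC$ is compact Hausdorff, the sets $\{\bP\mid f\in\bP\}$ are clopen for it, and $\Phi_\sC$ is continuous (Ths.~5.2 and 5.5, Cor.~5.9, Prop.~6.6).
\item The intersection of all primes is $\nil$ (Prop.~5.8).
\end{enumerate}
Consequently \Hz\ is equivalent to the bijectivity of $\Phi_\sC$.

\begin{lemma}\label{l:sub} In $T(\sC)$ and in each $T(\sC)_M$, every subobject of an object $X$ of $\sC$ has the form $p(\Ker f)$, with $f:Y\to Y'$ and $p:Y\to X$ in $\sC$.
\end{lemma}

\begin{proof} These categories are Serre quotients of Freyd's category $\Ab(\sC)$ \cite[Prop.~4.4]{BVK}, and subobjects lift along Serre quotients. So we may work in $\Ab(\sC)$. This is the category of finitely presented functors on finitely presented $\sC$-modules, with $X$ acting as evaluation at $X$ \cite[\S4]{prest}. A subobject of $X$ is the image of some $\Hom(N,-)\to X$. If $N$ is presented by $f:Y\to Y'$, then $\Hom(N,-)=\Ker f$. The map to $X$ is an element of $N(X)$, which lifts to some $p:Y\to X$.
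\end{proof}

\begin{lemma}\label{l:H} a) $\Phi_\sC$ is surjective if and only if every prime is the kernel of a realisation.\\
b) $\Phi_\sC$ is injective if and only if, for all $f,p$ with the same domain, the vanishing of $F(p)(\Ker F(f))$ depends only on the kernel of the realisation $F$.\\
c) \Hz\ and \Hp\ pass to quotients by $\otimes$-ideals.
\end{lemma}

\begin{proof} Fact (3) gives a) and the ``only if'' part of b). Two distinct points are separated by an idempotent of $Z(T(\sC))$. Applying Lemma \ref{l:sub} to its image in $\un$ gives the ``if'' part. Finally, the realisations of a quotient are among those of $\sC$, so c) follows from a), b) and (3).
\end{proof}

\subsection{Splitting}

\begin{defn} A morphism $f:X\to Y$ is \emph{split} if $f=fgf$ for some $g$. It is \emph{generically split} if there are $h:B\to\un$ and $g:B\otimes Y\to X$ with
\begin{equation}\label{eq:gs}
h\ne0,\qquad h\otimes f=f\circ g\circ(1_B\otimes f).
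\end{equation}
A nonzero $\otimes$-category is \emph{simple} if every nonzero morphism to $\un$ has a section.
\end{defn}

A simple category is integral. Its generically split morphisms are split, as one sees by composing \eqref{eq:gs} with a section of $h$.

\begin{prop}\label{p:Hplus} $\sC$ satisfies \Hp\ if and only if, for every prime $\bP$, the category $\sC/\bP$ has a faithful realisation and all its morphisms are generically split.
\end{prop}

\begin{proof} Let $F$ be a faithful realisation of $\sC/\bP$. Suppose that \eqref{eq:gs} holds in $\sC/\bP$, and put
\[e=h\otimes1_X-g\circ(1_B\otimes f):B\otimes X\to X.\]
Then $fe=0$. The restriction of $F(e)$ to $F(B)\otimes\Ker F(f)$ is $F(h)\otimes1$, and $F(h)$ is an epimorphism because the unit object is simple. Hence $\Ker F(f)=\IM F(e)$. It follows that $F(p)(\Ker F(f))=0$ if and only if $pe=0$ in $\sC/\bP$. With Lemma \ref{l:H}, this proves ``if''.

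Conversely, assume \Hp. Let $\tilde f:\un\to X^\vee\otimes Y$ be adjoint to $f$, and let $I=\IM F(f)$. The image of $F(f^\vee\otimes f)$ is $I^\vee\otimes I$, and $F(\tilde f)$ factors through it. So the kernel of the image under $F$ of
\[(f^\vee\otimes f,\,-\tilde f):(Y^\vee\otimes X)\oplus\un\to X^\vee\otimes Y\]
projects onto $\un$. This kernel is the image of a morphism $(g,h)$ of $\sC/\bP$. Then $h\neq0$ and $(f^\vee\otimes f)g=\tilde fh$, which is \eqref{eq:gs} after adjunction.
\end{proof}

For a prime $\bP$, let $\kappa(\bP)$ be O'Sullivan's field of fractions of $\sC/\bP$ \cite[\S3]{os}. Its elements are the $a/b$ with $a,b:B\to\un$ in $\sC/\bP$, $b\ne0$ and $a\otimes b=b\otimes a$; one has $a/b=a'/b'$ when $a\otimes b'=b\otimes a'$.

\begin{prop}\label{p:centre} If $\sC$ satisfies \Hp, then $Z(T(\sC))$ is the ring of families in $\prod_\bP\kappa(\bP)$ which are given, locally for the constructible topology, by one fraction $a/b$ of morphisms of $\sC$.
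\end{prop}

\begin{proof} Let $\bP=\Phi_\sC(M)$. The graph of a scalar $z$ of $T(\sC)_M$ is a subobject of $\un\oplus\un$. By Lemma \ref{l:sub} and \Hp, it is the image of a morphism $(b,a)$ of $\sC$; thus $b\notin\bP$ and $a=zb$. Conversely, every fraction defines such a scalar \cite[Lemma 3.1]{os}. So the residue field at $M$ is $\kappa(\bP)$. For $z\in Z(T(\sC))$, the conditions $b\neq0$ and $a=zb$ define a clopen set. Hence $z$ is locally a fraction. For the same reason, a family which is locally a fraction agrees locally with elements of $Z(T(\sC))$. These are patched by compactness, using idempotents.
\end{proof}

\section{Weakly separable algebras}

Let $K$ be a field of characteristic $0$.

\begin{defn}\label{d:ws} A $K$-algebra $A$ is \emph{weakly separable} if, for every finite subset $S\subset A$, there is $e=\sum a_i\otimes b_i\in A\otimes_KA$ with
\[\sum a_ib_i=1,\qquad \sum sa_i\otimes b_i=\sum a_i\otimes b_is\quad(s\in S).\]
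\end{defn}

These are the algebras of weak dimension $0$ of \cite{vil}. A finite-dimensional algebra is weakly separable if and only if it is semisimple; we allow $A=0$. If $A$ is a superalgebra, we may take $S$ homogeneous and $e$ even.

\begin{lemma}\label{l:ws} a) Weak separability is preserved by quotients, finite products, extension of $K$, tensor products of superalgebras, and skew group algebras of finite groups.\\
b) Every matrix over a weakly separable algebra is split.\\
c) In any ring, if $f-fgf$ is split, so is $f$.
\end{lemma}

\begin{proof} a) The first three cases are clear. The elements commuting with $e$ form a subalgebra, so it suffices to take $S$ inside a set of generators. For $A\otimes A'$, with $e$ and $e'$ even, use
\[\sum a_ia'_j\otimes b'_jb_i=\sum a'_ja_i\otimes b_ib'_j.\]
For $A\rtimes G$, take $S\subset A$ stable under $G$ and use $|G|^{-1}\sum_{g,i}ga_i\otimes b_ig^{-1}$.

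b) By a), matrix algebras over $A$ are weakly separable, so it suffices to treat $f\in A$. If $\pi$ is a $K$-linear projector of $A$ onto $fA$, then
\[f=\sum\pi(fa_i)b_i=\sum\pi(a_i)b_if\in fAf.\]

c) Put $f'=f-fgf$. If $f'=f'g'f'$, then $f=f\big(g+(1-gf)g'(1-fg)\big)f$.
\end{proof}

\section{Generic vectors}

From now on $\sC$ is provided with a frame $(X_i)$.

\subsection{Tensors} Let $\sC^\pm$ be the category of $\Z/2$-graded objects of $\sC$, with the Koszul symmetry. It has the same $\otimes$-ideals and the same primes as $\sC$. Let $\bar\un$ be its odd line, and put
\[\bar X=\bar\un\otimes X,\qquad\Hom^\pm(X,Y)=\Hom(X,Y)\oplus\Hom(\bar X,Y).\]
The elements of the two summands are called even and odd morphisms. They are composed and tensored by the Koszul rule, whose signs we leave implicit. The following terms apply to $\sC^\pm$ and to the categories with the same objects that we derive from it.

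\begin{defn} a) A \emph{linear object} is a finite direct sum of copies of $\un$, $X_i$, $X_i^\vee$ and their twists by $\bar\un$.\\
b) A \emph{vector} (resp.\ \emph{covector}) of a linear object $X$ is an even or odd morphism $\un\to X$ (resp.\ $X\to\un$). A morphism between linear objects has \emph{finite rank} if it is a sum of composites $x\xi$ of a covector $\xi$ and a vector $x$. The \emph{Calkin algebra} $Q(X)$ is the quotient of $\End^\pm(X)$ by the morphisms of finite rank.\\
c) A \emph{tensor} with \emph{legs} $Y_1,\dots,Y_n$, where the $Y_j$ are linear, is an even or odd morphism $Y_1\otimes\dots\otimes Y_n\to\un$. A \emph{product} of tensors is their tensor product, with the legs in any order. A tensor is \emph{decomposable} if it is a sum of products of tensors with fewer legs. The \emph{degree} of the category is the least $d\le\infty$ such that every tensor is a sum of products of tensors with at most $d$ legs.\\
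d) A morphism is \emph{Schur-finite} if it is killed by a Schur functor. A tensor is \emph{Schur-finite} if all its adjoints $Y_j\to\bigotimes_{k\ne j}Y_k^\vee$ are.
\end{defn}

Scalars, vectors and covectors are Schur-finite tensors. So is every tensor whose legs are Schur-finite objects.

\subsection{Polynomial extensions} Let $(Y_j)$ be any family of objects of a $\otimes$-category $\sD$. We write $\sD[\bv]$ for the $\otimes$-category obtained by freely adjoining morphisms $v_j:\un\to Y_j$, called \emph{variables}. It has the same objects as $\sD$. For one variable $v:\un\to Y$, a morphism $A\to B$ is a finite sum $\sum_nf_n\circ(1_A\otimes v^{\otimes n})$ with unique \emph{coefficients}
\[f_n\in\Hom(A\otimes Y^{\otimes n},B)^{\fS_n}.\]
Composites and tensor products are formed by multiplying out and symmetrising. The description for several variables is similar. To \emph{polarise} an identity of degree $n$ in $v$ is to pass to the identity between coefficients, in whose $n$ legs $Y$ one may insert different vectors.

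A \emph{polynomial extension} of $\sC$ is a category $\sC^\pm[\bv]$ in which all the $Y_j$ are linear.

\begin{lemma}\label{l:poly} Let $\sD$ be integral.\\
a) The ideal $\nil$ of $\sD[\bv]$ is prime, and $\sD\to\sD[\bv]/\nil$ is faithful.\\
b) Let $f:Y\to B$ be nonzero in $\sD$, and let $v,v'$ be variables in $Y$ and $\bar Y$. Then $fv$ and $fv'$ are not both nilpotent.\\
c) Let $n,h$ be morphisms of $\sD[\bv]$, with $n$ nilpotent and $h$ not nilpotent. There is $k:B\to\un$ with $k\otimes n=0$ and $k\otimes h\ne0$.\\
d) A morphism of $\sD[\bv]$ which is generically split modulo $\nil$ is generically split. A morphism of $\sD$ which is generically split in $\sD[\bv]$ or in $\sD^\pm$ is generically split in $\sD$.
\end{lemma}

\begin{proof} a) Faithfulness is clear. Suppose that $a\otimes b$ is nilpotent. Let $\bv'$ be a second copy of the variables, $\bP$ a prime of $\sD[\bv,\bv']$, and $z$ a scalar variable. Leading coefficients show that $(\sD[\bv,\bv']/\bP)[z]$ is integral. So the substitution $\bv\mapsto(1-z)\bv+z\bv'$ into this category kills $a$ or $b$. Setting $z=0$ or $z=1$, we get $a(\bv)\otimes b(\bv')\in\bP$. As $\bP$ is arbitrary, $a^{\otimes N}(\bv)\otimes b^{\otimes N}(\bv')=0$ for some $N$. The coefficients of this morphism are the tensor products of those of $a^{\otimes N}$ and of $b^{\otimes N}$. Hence one of these two powers is zero.

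b) Otherwise $\operatorname{Sym}^Nf=0$ and $\Lambda^Nf=0$ for some $N$. The annihilator of $f^{\otimes m}$ in $\Q[\fS_m]$ is a two-sided ideal, and for $m\ge N$ it contains the symmetriser and the antisymmetriser of $\fS_N$. For $m=N^2$ it is everything, since every Young diagram of that size has a row or a column of length at least $N$. This contradicts integrality.

c) Let $m\ge0$ be maximal such that $h^{\otimes a}\otimes n^{\otimes m}\ne0$ for all $a$. Take $k=h^{\otimes a}\otimes n^{\otimes m}$ with $a$ large, and replace it by its adjoint with target $\un$.

d) For the first claim, lift \eqref{eq:gs} and apply c) to the difference of its two sides. For the second, take the coefficient in a multidegree in which $h$ is nonzero, resp.\ restrict to the even part of $B$.
\end{proof}

\subsection{The category $\sC_\bP$}\label{s:generic} Let $\bP$ be a prime of $\sC$. Adjoin to $(\sC/\bP)^\pm$ countably infinitely many variables in each $X_i$, in each $X_i^\vee$ and in their twists. Divide by $\nil$; the result is integral by Lemma \ref{l:poly} a). Then invert the nonzero scalars. We call this category $\sC_\bP$, and its field of scalars $K$. The functor $\sC/\bP\to\sC_\bP$ is faithful. Odd morphisms $\un\to\un$ have square zero, so they vanish in $\sC_\bP$.

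\begin{lemma}\label{l:vectors} a) Every nonzero tensor of $\sC_\bP$ takes a nonzero value on some vectors. In particular, $\sC_\bP$ is simple.\\
b) A morphism of $\sC/\bP$ which is split in $\sC_\bP$ is generically split in $\sC/\bP$.
\end{lemma}

\begin{proof} a) We may assume that the legs are among the $X_i$ and $X_i^\vee$. After clearing a denominator, the tensor involves finitely many variables. Apply Lemma \ref{l:poly} b) to the first leg, with two variables not yet used, and continue with the other legs. The second claim follows, since every object is a direct summand of a tensor power of a linear object.

b) Clear denominators in $f=fgf$ and apply Lemma \ref{l:poly} d).
\end{proof}

\begin{lemma}\label{l:schur} a) A Schur-finite tensor of $\sC_\bP$ is a linear combination of products of covectors.\\
b) A linear object $X$ of $\sC$ is Schur-finite if and only if $Q(X)=0$ in every $\sC_\bP$. Hence $\sC$ is Schur-finite if and only if all these Calkin algebras vanish.
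\end{lemma}

\begin{proof} a) Let $f:Y\to B$ be a morphism with $Y$ linear. Consider the span of the $fx$, where $x$ runs through the vectors of $Y$. If it is infinite-dimensional, Lemma \ref{l:vectors} a) shows that, for every $N$, the identity of $\un^N$ or of $\bar\un^N$ factors through $f$. Then $f$ is not Schur-finite. If the span has a finite homogeneous basis $(fx_j)$, choose $\beta_j:B\to\un$ with $\beta_jfx_k=\delta_{jk}$. The endomorphism $p=\sum x_j\beta_jf$ has finite rank. Since $f-fp$ kills all vectors, $f=fp$. Applying this to each leg gives a).

b) ``Only if'' follows from a). If $Q(X)=0$, then $X$ is a direct summand of some $\un^p\oplus\bar\un^q$ in $\sC_\bP$, so $1_{S_\lambda X}\in\bP$ for some partition $\lambda$. By compactness of the constructible topology, finitely many $\lambda$ suffice for all $\bP$. If $\mu$ contains them all, then $1_{S_\mu X}$ lies in every prime, so a tensor power of $Y=S_\mu X$ is zero. As $Y$ is a direct summand of $Y\otimes Y^\vee\otimes Y$, we get $Y=0$. The last claim follows from the stability properties in \cite[Prop.~7.2]{kahn}.
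\end{proof}

\begin{prop}\label{p:deg2} If the Calkin algebras of $\sC_\bP$ are finite-dimensional, then $\sC_\bP$ has degree at most $2$.
\end{prop}

\begin{proof} We show by induction on $n\ge3$ that a tensor $t$ with legs $Y_1,\dots,Y_n$ is decomposable. We may take the legs among the $X_i$ and $X_i^\vee$. By hypothesis, there is a finite set $W$ of tensors which spans, modulo products of covectors, the tensors with two legs $Y_j,Y_k$.

Choose a variable $v:\un\to Y_1$ which occurs neither in $t$ nor in $W$. Let $\sD$ be built like $\sC_\bP$ from the remaining variables; Lemma \ref{l:vectors} a) holds for it. Then $\sC_\bP$ is obtained from $\sD[v]/\nil$ by inverting the nonzero scalars. The tensor $t(v,-,\dots,-)$ has $n-1$ legs. By induction and by clearing denominators, we get
\begin{equation}\label{eq:slice}
s(v)\,t(v,-,\dots,-)=\Sigma(v)
\end{equation}
modulo $\nil$ in $\sD[v]$. Here $s$ is a scalar which is not nilpotent, and $\Sigma$ is a sum of products of elements of $W$ with scalars and covectors of $\sD[v]$.

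Tensor with the morphism $k:B\to\un$ of Lemma \ref{l:poly} c). Then compose with an even or odd morphism $\un\to B$ of $\sD$ which does not kill $sk$. We may thus assume that \eqref{eq:slice} holds exactly, with $s$ a nonzero even or odd element of $\End^\pm_{\sD[v]}(\un)$. Taking a homogeneous part, we may assume that $s$ has degree $m$ and $\Sigma$ has degree $m+1$.

Choose vectors $x_1,\dots,x_m$ of $\sD$ on which the coefficient of $s$ is nonzero. Polarise \eqref{eq:slice}, and insert them in $m$ of the $m+1$ new legs. The left side becomes a nonzero multiple of $t$, plus products of a covector with some $t(x_j,-,\dots,-)$. In each term on the right, the remaining new leg is attached to a scalar or to a covector, so every factor has at most two legs. Thus $t$ is decomposable.
\end{proof}

\section{The homeomorphism theorem}

\subsection{Splitting in degree $2$}

\begin{prop}\label{p:split} Suppose that $\sC_\bP$ has degree at most $2$ and weakly separable Calkin algebras. Then all its morphisms are split, and its pseudo-abelian hull is abelian.
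\end{prop}

\begin{proof} A split morphism of a pseudo-abelian category is the direct sum of an isomorphism and a zero morphism. So the first claim implies the second. Any two objects are direct summands of some $X^{\otimes n}$, where $X$ is linear and has $\un$ as a direct summand. It is therefore enough to show that every $f\in\End^\pm(X^{\otimes n})$ is split in this ring: when $f$ is even, one may replace $g$ by its even part.

Let $J_r$ be the ideal, for composition, of even and odd morphisms which is generated by the identity of $X^{\otimes r}$. Put $J_{-1}=0$. Then $J_{r-1}\subseteq J_r$, and $f\in J_n$. By Lemma \ref{l:ws} c) and induction on $r$, it suffices to show that every $f\in J_r\cap\End^\pm(X^{\otimes n})$ is split modulo $J_{r-1}$, for $0\le r\le n$.

Since the degree is at most $2$, a morphism $X^{\otimes a}\to X^{\otimes b}$ is a sum of products of tensors with at most two legs. Call a factor a \emph{strand} if it joins an input to an output. A product with $s$ strands lies in $J_s$. We proceed in three steps.

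1) \emph{The algebra $B_r=\End^\pm(X^{\otimes r})/J_{r-1}$ is weakly separable.} It is spanned by the products of $r$ strands. Such a product lies in $J_{r-1}$ if one strand has finite rank. So $B_r$ is a quotient of $Q(X)^{\otimes r}\rtimes\fS_r$, and Lemma \ref{l:ws} a) applies.

2) \emph{Modulo $J_{r-1}$, any finitely many morphisms $X^{\otimes r}\to X^{\otimes n}$ factor through a morphism $u:(X^{\otimes r})^N\to X^{\otimes n}$ which has a left inverse.} For a subset $S\subseteq\{1,\dots,n\}$ with $r$ elements, let $\sigma_S$ be the shuffle of $X^{\otimes n}$ which moves the last $r$ factors to the positions in $S$. Modulo $J_{r-1}$, only products with $r$ strands survive. So the given morphisms are sums of terms $u_{S,j}\circ b$, where $b\in B_r$ and
\[u_{S,j}=\sigma_S\circ(c_j\otimes1_{X^{\otimes r}}),\]
for a finite, linearly independent, homogeneous family $c_j\in\Hom^\pm(\un,X^{\otimes(n-r)})$. By Lemma \ref{l:vectors} a), there are linear combinations $\gamma_i$ of \emph{products of covectors} with $\gamma_ic_j=\delta_{ij}$. Put
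\[\rho_{S,i}=(\gamma_i\otimes1_{X^{\otimes r}})\circ\sigma_S^{-1}.\]
Then $\rho_{S,i}u_{S,j}=\delta_{ij}$. If $S'\ne S$, one of the $r$ inputs of $\rho_{S,i}u_{S',j}$ ends in a covector, so this composite lies in $J_{r-1}$. Hence $\rho=(\rho_{S,i})$ is left inverse to $u=(u_{S,j})$ modulo $J_{r-1}$.

3) An element $f$ of $J_r$ is a finite sum of morphisms factoring through $X^{\otimes r}$. By 2) and its dual, $f\equiv ubu'$ modulo $J_{r-1}$, where $\rho u\equiv1$, $u'\rho'\equiv1$, and $b$ is a matrix over $B_r$. By 1) and Lemma \ref{l:ws} b), $b=bb'b$ for some $b'$. Then $f\equiv f(\rho'b'\rho)f$.
\end{proof}

\subsection{The main result} A framed category is \emph{generated} by a set of tensors if all tensors are obtained from them and from the evaluation maps by linear combinations, matrices, products, and contractions of a leg with a dual leg. Nothing is assumed about relations.

\begin{defn} A $\otimes$-functor $F:\sC\to\sC'$ is a \emph{Schur-finite extension} if $\sC'$ has a frame consisting of the $F(X_i)$ and of Schur-finite objects, and is generated by the tensors of $\sC$ and by Schur-finite tensors.
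\end{defn}

Polynomial extensions and their quotients are examples.

\begin{thm}\label{t:main} Suppose that, for every prime $\bP$ of $\sC$, one of the following holds:
\begin{enumerate}
\item[(i)] the Calkin algebras of $\sC_\bP$ are finite-dimensional and semisimple;
\item[(ii)] $\sC_\bP$ has degree at most $2$ and weakly separable Calkin algebras.
\end{enumerate}
Then $\sC$ and all its Schur-finite extensions satisfy \Hp. In particular,
\[\Phi_\sC:\Spec Z(T(\sC))\to\Spec^\otimes\sC\]
is a homeomorphism for the constructible topology, $\Ker\lambda_\sC=\nil$, and $Z(T(\sC))$ is a field if and only if $\sC$ has exactly one prime.
\end{thm}

\begin{proof} By Proposition \ref{p:deg2}, (i) implies (ii). By Proposition \ref{p:split}, the functor from $\sC/\bP$ to the pseudo-abelian hull of $\sC_\bP$ is a faithful realisation. By the same proposition and Lemma \ref{l:vectors} b), all morphisms of $\sC/\bP$ are generically split. Proposition \ref{p:Hplus} now gives \Hp\ for $\sC$.

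It remains to show that (ii) passes to a Schur-finite extension $F:\sC\to\sC'$. Let $\bP'$ be a prime of $\sC'$ and let $\bP=F^{-1}\bP'$. The faithful functor $\sC/\bP\to\sC'/\bP'$ remains faithful after adjoining the variables, hence also modulo $\nil$. It therefore extends to a $\otimes$-functor $\sC_\bP\to\sC'_{\bP'}$.

By (ii) and Lemma \ref{l:schur} a), $\sC'_{\bP'}$ is generated by scalars, covectors, and tensors of $\sC_\bP$ with two legs. A connected contraction of these is a path or a loop. It is thus a scalar, a covector, or a composite of morphisms between linear objects of $\sC_\bP$. So $\sC'_{\bP'}$ has degree at most $2$. Each of its linear objects has the form $F(X)\oplus S$, with $1_S$ of finite rank. The Calkin algebra of this object is a quotient of $K'\otimes_KQ(X)$, where $K'=Z(\sC'_{\bP'})$. We conclude by Lemma \ref{l:ws} a).
\end{proof}

The hypothesis can often be read off from generators, without knowing the primes.

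\begin{cor}\label{c:pres} Suppose that $\sC$ is generated by Schur-finite tensors together with, for each $i$, at most one of the following structures:\\
a) a nondegenerate symmetric or alternating form on $X_i$, with its inverse;\\
b) an action on $X_i$ of a $\Q$-algebra $A_i$ which has an ideal $I_i$ acting by Schur-finite morphisms, with $A_i/I_i$ weakly separable.\\
Then $\sC$ satisfies \Hp.
\end{cor}

\begin{proof} By Lemma \ref{l:schur} a), each $\sC_\bP$ is generated by scalars, covectors and the structures in a) and b). The argument with paths and loops shows that its degree is at most $2$. It also shows that each Calkin algebra is a quotient of a finite product of matrix algebras over $K$, over the $K\otimes A_i/I_i$, and over their opposites.
\end{proof}

\begin{ex} a) The corollary covers every category generated by vectors and covectors of arbitrary objects, with arbitrary relations. One of them is the category on $\un\rightrightarrows X$ whose homotopy category gives Coulembier's counterexample \cite{coul3} to the Nerves of Steel Conjecture.

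b) Let $q\in\Q[x]$ be nonconstant and let $n\ge1$. Let $\sC$ be universal for an object with an endomorphism $\theta$ such that $\Lambda^n(q(\theta))=0$. If $q$ has simple roots, then $\sC$ satisfies \Hp. For $q=x^2$, \Hz\ fails. Indeed, $\tr\theta^2=0$ and $\tr\theta=1$ in the category of \cite[\S5.8]{dS}, where $\theta\circ\theta=0$. So $\sC$ has a prime containing $\theta\circ\theta$ and $\tr\theta-1$. No realisation has this kernel, since an endomorphism of square zero has trace $0$ in an abelian $\otimes$-category.
\end{ex}

\section{Converses}

\subsection{A Schur complement}

\begin{prop}\label{p:complement} Suppose that all polynomial extensions of $\sC$ satisfy \Hz. Let $\sD$ be the quotient of one of them by a prime. Then every morphism $f:X\to Y$ between linear objects of $\sD$ is generically split.
\end{prop}

\begin{proof} Take variables $x:\un\to X$, $u:Y\to\un$, $y:\un\to Y$, $w:X\to\un$ and $z:\un\to\un$. By Lemma \ref{l:H} c), $\sD[x,u]$ and $\sD[y,w,z]$ satisfy \Hz. For $c=0,1$, define
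\[G_c:\sD[y,w,z]\to\sD[x,u],\qquad y\mapsto fx,\quad w\mapsto uf,\quad z\mapsto ufx+c.\]
By Lemma \ref{l:poly} a), $\sD[x,u]$ has a realisation $F$ with kernel $\nil$. Consider
\[m=\begin{pmatrix}f&y\\ w&z\end{pmatrix}:X\oplus\un\to Y\oplus\un\]
and the projection $p:X\oplus\un\to\un$. The morphism $G_0(m)$ kills the column $(-x,1)$, so $p(\Ker m)\neq0$ under $FG_0$. On the other hand $(-u,1)\circ G_1(m)=p$, so $p(\Ker m)=0$ under $FG_1$. By Lemma \ref{l:H} b), $FG_0$ and $FG_1$ have different kernels.

Let $\bJ=\Ker G_0$ and $\bJ_0=\bJ\cap\sD[y,w]$. The kernel of $FG_0$ is the radical of $\bJ$, and $G_1$ differs from $G_0$ by the automorphism $z\mapsto z+1$. Hence $\bJ$ is not stable under this automorphism, and so $\bJ\ne\bJ_0[z]$. Choose $q:B\to\un$ in $\bJ\setminus\bJ_0[z]$, of minimal degree in $z$. This degree is positive, and the leading coefficient is not in $\bJ_0$. By minimality,
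\[h:=G_0(\partial q/\partial z)\ne0.\]

In the identity $q(fx,uf,ufx)=0$, replace $x,u$ by $x+x'$, $u+u'$, where $x',u'$ are new variables. The three arguments increase by
\[fx',\qquad u'f,\qquad u(fx')+(u'f)x+u'fx'.\]
Take the part of bidegree $(1,1)$ in $(x',u')$. The term $u'fx'$ contributes $h\otimes u'fx'$. All other contributions are bilinear in $fx'$ and $u'f$. Thus
\[h\otimes u'fx'=(u'f)\circ g\circ(1_B\otimes fx')\]
for some $g:B\otimes Y\to X$ in $\sD[x,u]$. Comparing coefficients gives \eqref{eq:gs} in $\sD[x,u]$, and we conclude by Lemma \ref{l:poly} d).
\end{proof}

\subsection{Freeness of invariants} Let $\ba$ be a family of variables in linear objects. Let $R$ be the algebra $\End^\pm(\un)$ of $\sC_\bP[\ba]$. It is supercommutative and graded by the degree in $\ba$, with $R_0=K$. Write $R_+$ for its part of positive degree. The part of $R$ which is multilinear in variables with targets $Y_1,\dots,Y_n$ is the space of tensors with these legs. Its intersection with $R_+^2$ is the space of decomposable tensors.

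\begin{lemma}\label{l:free} $R$ is the free supercommutative $K$-algebra on any complement of $R_+^2$ in $R_+$ which is graded by degree and parity.
\end{lemma}

\begin{proof} Differentiating with respect to a variable, in the direction of a vector of $\sC_\bP$, defines a superderivation $\partial$ of $R$ of degree $-1$. By Lemma \ref{l:vectors} a), only constants are killed by all these $\partial$.

Let $S$ be the free algebra on a homogeneous basis of the complement. The map $S\to R$ is surjective. Lift each $\partial$ to a superderivation of $S$ of degree $-1$. Suppose that the kernel contains a nonzero homogeneous element $P$, and take it of minimal degree. Then $\partial P=0$ in $S$ for all $\partial$.

Let $x$ be a generator of maximal degree among those occurring in $P$. Write $P=\sum_{i\le n}a_ix^i$, with $n\ge1$, $a_n\neq0$, and $a_i$ free of $x$. For degree reasons, $\partial x$ and the $\partial a_i$ are free of $x$. The coefficient of $x^n$ in $\partial P$ gives $\partial a_n=0$. By minimality $a_n$ is nonzero in $R$, so it is a constant, say $1$. The coefficient of $x^{n-1}$ now gives $\partial(a_{n-1}+nx)=0$. Hence $a_{n-1}+nx=0$ in $R$. This contradicts the independence of the generators modulo $R_+^2$.
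\end{proof}

\subsection{Necessary conditions}

\begin{thm}\label{t:conv} Suppose that all polynomial extensions of $\sC$ satisfy \Hz, and let $\bP$ be a prime of $\sC$.\\
a) The Calkin algebras of $\sC_\bP$ are von Neumann regular.\\
b) The degree of $\sC_\bP$ is at most $2$, or infinite.\\
c) If $X\in\sC$ and $X\otimes X^\vee$ are both linear, then $X$ is Schur-finite.\\
d) If all polynomial extensions satisfy \Hp\ and $\sC_\bP$ has finite degree, then its Calkin algebras are weakly separable.
\end{thm}

\begin{proof} Let $G$ be a $\otimes$-functor from a polynomial extension to a simple category. Its kernel is prime. By Proposition \ref{p:complement},
\begin{equation}\label{eq:simple}
\text{$G(f)$ is split for every morphism $f$ between linear objects.}
\end{equation}

a) Up to a nonzero scalar, every morphism of $\sC_\bP$ comes from a polynomial extension. So the even morphisms between linear objects of $\sC_\bP$ are split. An element $f_0+f_1$ of $\End^\pm(X)$, with $f_0$ even and $f_1$ odd, defines the even endomorphism $\left(\begin{smallmatrix}f_0&f_1\\ f_1&f_0\end{smallmatrix}\right)$ of $X\oplus\bar X$. As a matrix over $\End^\pm(X)$, it is conjugate to $\operatorname{diag}(f_0+f_1,f_0-f_1)$. Hence $\End^\pm(X)$ is von Neumann regular, and so is its quotient $Q(X)$.

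b) Suppose that the degree is $d$, with $3\le d<\infty$. Choose an indecomposable tensor $t$ with legs $Y_1,\dots,Y_d$. Twisting a leg, we may assume that it is even. Choose an even linear form $\phi$ on the space of tensors with these legs, which vanishes on decomposable tensors and has $\phi(t)=1$. We shall build a simple category in which \eqref{eq:simple} fails.

1) \emph{Weights.} Let $\ba$ consist of variables
\[a,a'\text{ in }Y_1,\qquad a_k\text{ in }Y_k,\qquad b_j\text{ in }Y_{d-1},\qquad c_j,c'_j\text{ in }Y_d,\]
for $2\le k\le d-2$ and $j\in\N$. Let $\sigma$ be the involution which exchanges $a$ with $a'$ and each $c_j$ with $c'_j$. The category $\sC_\bP[\ba]$ is graded by the free abelian group $\Lambda$ on these variables. Put
\[\mu_j=a+\textstyle\sum_ka_k+b_j+c_j,\qquad\mu'_j=\sigma\mu_j.\]
The \emph{weight} of a multidegree is its class modulo the $\mu_j$ and $\mu'_j$.

Let $m\in\Lambda$ have nonnegative coordinates, with sum less than $d$. We claim that $m$ does not have the weight of $a'-a$, and has weight $0$ only if $m=0$. Indeed, suppose that $m=\epsilon(a'-a)+\sum(n_j\mu_j+n'_j\mu'_j)$. The coordinates of $c_j$ and $c'_j$ show that $n_j,n'_j\ge0$. The sum of all coordinates is $d\sum(n_j+n'_j)$. So all $n_j,n'_j$ vanish, and then $\epsilon=0$.

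2) \emph{A simple quotient.} In Lemma \ref{l:free}, choose the complement to be $\Lambda$-graded and stable under $\sigma$. Let $\chi:R\to K$ be the homomorphism which is $\phi$ on the generators of multidegrees $\mu_j$ and $\mu'_j$, and $0$ on the other generators. It is $\sigma$-invariant and vanishes in nonzero weights. It equals $\phi$ in the multidegrees $\mu_j$ and $\mu'_j$, since proper factors there have nonzero weight.

Let $\sE$ be the quotient of $\sC_\bP[\ba]$ by the $\otimes$-ideal
\[\{f\mid\chi(\tr(gf))=0\text{ for all }g\}\]
(see \cite[Prop.~5.13]{kahn}). Then $\sE$ is simple, with $Z(\sE)=K$. The ideal is homogeneous for weights and stable under $\sigma$. So $\sE$ is graded by weights, and $\sigma$ acts on it.

3) \emph{Between linear objects of $\sE$, a morphism of weight $a'-a$ has finite rank, and a morphism of weight $0$ is $\sigma$-invariant modulo finite rank.} Such a morphism is a sum of tensors of $\sC_\bP$, with variables inserted in all legs but two. Expand these tensors into products of factors with at most $d$ legs. If the two free legs lie in different factors, the term has finite rank. Otherwise they lie in one factor, which contains at most $d-2$ variables. The other factors are then scalars, which vanish in $\sE$ unless they have weight $0$. By 1), no such term survives in weight $a'-a$, and those which survive in weight $0$ come from $\sC_\bP$.

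4) Let $\theta:Y_{d-1}\to Y_d^\vee$ be adjoint to $t(a,a_2,\dots,a_{d-2},-,-)$, and let $\theta'=\sigma\theta$. In $\sE$ we have $\langle\theta'b_i,c'_j\rangle=\delta_{ij}$, so $\theta'$ does not have finite rank. By \eqref{eq:simple}, $\theta=\theta g\theta$ in $\sE$, and we may take $g$ of weight opposite to that of $\theta$. Then $\theta g$ has weight $0$ and $g\theta'$ has weight $a'-a$. By 3), we get modulo finite rank
\[\theta'=\sigma(\theta g)\,\theta'\equiv\theta g\theta'\equiv0,\]
a contradiction.

c) A variable in $X\otimes X^\vee$ is a free endomorphism $\theta$ of $X$. Apply Proposition \ref{p:complement} to $(\sC/\bP)^\pm[\theta]/\nil$, and then Lemma \ref{l:poly} d). We get an identity
\[h\otimes\theta=\theta\circ g\circ(1_B\otimes\theta),\qquad h\ne0,\]
in $\sC_\bP[\theta]$. We may assume that $h$ has degree $m$ in $\theta$, and both sides degree $m+1$. By Lemma \ref{l:vectors} a), the coefficient of $h$ is nonzero on some homogeneous endomorphisms $\theta_j=x_j\xi_j$ of rank one, $1\le j\le m$.

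Suppose that $Q(X)\ne0$. By the proof of Lemma \ref{l:schur} a), the vectors of $X$ span an infinite-dimensional space. Its pairing with the covectors is nondegenerate. So there are a vector $x$ and a covector $\xi$ with $\xi x=1$ and $\xi_jx=\xi x_j=0$ for all $j$. Polarise the identity, insert $\theta_0=x\xi,\theta_1,\dots,\theta_m$, and compose with $\xi$ and $x$. The left side becomes a nonzero multiple of $h(\theta_1,\dots,\theta_m)$. On the right, $\theta_0$ occupies at most one of the two outer places, so every term vanishes. This contradiction shows that $Q(X)=0$ for every $\bP$, and Lemma \ref{l:schur} b) applies.

d) By b), the degree is at most $2$. By Lemma \ref{l:H} c) and Proposition \ref{p:Hplus}, \eqref{eq:simple} now holds for all morphisms. So every morphism of $\sC_\bP$ is split.

Let $X$ be linear, and put $A=\End^\pm(X)$ and $Q=Q(X)$. The superalgebra $A^e=A\otimes_KA^{\mathrm{op}}$ maps to $E=\End^\pm(X\otimes X^\vee)$. View $E$ as a space of tensors with four legs, and divide it by the products having a covector as a factor. By Lemma \ref{l:free}, the quotient is a direct sum indexed by the three ways of pairing the legs. The summand which pairs the input $X$ with the output $X$ is $Q^e=Q\otimes_KQ^{\mathrm{op}}$. Projection onto it is a map of $A^e$-bimodules $\pi:E\to Q^e$ with $\pi(1)=1$.

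Let $S\subset A$ be finite and homogeneous, and let $f$ be the column with entries $s\otimes1-1\otimes s$, for $s\in S$. It is split over $E$, say $f=fgf$. Its image $\bar f$ over $Q^e$ then satisfies $\bar f=\bar f\pi(g)\bar f$. Let $e$ be the even part of $1-\pi(g)\bar f$. Then $\bar fe=0$. Multiplication $Q^e\to Q$ is left $Q^e$-linear and kills the entries of $\bar f$, so it sends $e$ to $1$. Thus $e$ satisfies Definition \ref{d:ws}.
\end{proof}

\begin{cor}\label{c:iff} a) Suppose that the Calkin algebras of every $\sC_\bP$ are finite-dimensional. Then all polynomial extensions of $\sC$ satisfy \Hz\ if and only if these algebras are semisimple.\\
b) Suppose that every $\sC_\bP$ has finite degree. Then all polynomial extensions of $\sC$ satisfy \Hp\ if and only if every $\sC_\bP$ has degree at most $2$ and weakly separable Calkin algebras.\\
c) $\sC$ is Schur-finite if and only if \Hz\ holds for every category obtained from $\sC^\pm$ by freely adjoining morphisms.
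\end{cor}

\begin{proof} Combine Theorems \ref{t:main} and \ref{t:conv}. In a), use that a finite-dimensional von Neumann regular algebra is semisimple. In c), take a frame containing all objects up to isomorphism, and use Lemma \ref{l:schur} b).
\end{proof}

\begin{rk} In Theorem \ref{t:conv} it is not enough to assume \Hz\ for $\sC$ alone. The free category on one object satisfies \Hp\ by Corollary \ref{c:pres}. It is not Schur-finite, so conclusion c) fails for the frame consisting of all its objects.
\end{rk}

\end{document}
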